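\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{obs}[theo]{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\renewenvironment{abstract}
{\par\noindent\textbf{\abstractname.}\ \ignorespaces}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\textup{Cov}}
\newcommand{\Geod}{\textup{Geod}_\sigma}
\newcommand{\B}{\overline{B}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\hL}{\overline{h}_{\textup{Lip-top}}}
\newcommand{\hC}{\overline{h}_{\textup{Cov}}}
\newcommand{\hm}{\overline{h}_{\mu}}
\newcommand{\MD}{\overline{\textup{MD}}}

\title{A short proof of the equality of the entropies\\ of non-positively curved metric spaces}
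\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
Cavallucci proved that, on a packed metric space with a geodesically complete convex bicombing, the Lipschitz-topological entropy of the geodesic flow, the covering entropy, the volume entropy and, in the Gromov-hyperbolic case, the Minkowski dimension of the boundary all agree. We give a short, self-contained proof of this theorem and of its uniform version, based on one counting lemma. The proof gives an explicit error term of optimal order, and it also applies to subsets of the boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

The growth of a non-positively curved space can be measured by covering large balls, by computing their volume, by counting orbits of the geodesic flow, or by covering the boundary at infinity. The main theorem of \cite{Cav22} says that the four resulting exponents are equal, with no group action required. The aim of this paper is to derive it from one elementary fact: two geodesics that are close at both ends of a time interval are close on all of it.

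The setting is that of \cite{Cav22}. A \emph{GCB-space} $(X,\sigma)$ is a complete metric space with a convex, consistent, reversible and geodesically complete bicombing (see Section \ref{sec-gcb}). Banach spaces and complete, geodesically complete CAT$(0)$ spaces are examples. The space is \emph{$P_0$-packed at scale $r_0$} if no closed ball of radius $3r_0$ contains more than $P_0$ points at mutual distance greater than $2r_0$.

We define every invariant by an upper limit. Each has a lower version, defined by a lower limit, and \emph{all statements and proofs hold verbatim for the lower versions}. In particular, if one of the limits in Theorem \ref{thm-equal} exists, then all of them do.

\subsection{Lipschitz-topological entropy of the geodesic flow}

Let $\Geod(X)$ be the space of parametrized $\sigma$-geodesic lines, with the topology of locally uniform convergence and the flow $\Phi_t\gamma=\gamma(\cdot+t)$. For $Y\subseteq X$, the set $\Geod(Y)$ consists of the lines with $\gamma(0)\in Y$. A metric $\dd$ inducing this topology is \emph{geometric} if $\gamma\mapsto\gamma(0)$ is Lipschitz. Put
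$$\dd^T(\gamma,\gamma')=\max_{0\le t\le T}\dd(\Phi_t\gamma,\Phi_t\gamma'),$$
and let $\Cov_{\dd^T}(K,r)$ be the least number of closed $\dd^T$-balls of radius $r$ that cover $K$. Adapting Bowen's definition \cite{Bow71}, Cavallucci sets
$$\hL(\Geod(X))=\inf_{\dd}\,\sup_K\,\lim_{r\to0}\,\limsup_{T\to+\infty}\frac1T\log\Cov_{\dd^T}(K,r),$$
where $\dd$ runs over the geometric metrics and $K$ over the compact sets.

Let $\mathcal F$ be the class of positive, even, continuous functions $f$ on $\R$ with $\int f=1$ and $\int|s|f(s)\,ds<+\infty$. Each $f\in\mathcal F$ gives a geometric metric
$$d_f(\gamma,\gamma')=\int_\R d(\gamma(s),\gamma'(s))f(s)\,ds.$$
For $f(s)=\frac12e^{-|s|}$ this is the metric of \cite{BL12}, called $d_{\textup{Geod}}$ in \cite{Cav22}.

\subsection{Volume and covering entropy}

Let $\Cov(Y,r)$ be the least number of closed balls of radius $r$ that cover $Y\subseteq X$. A Borel measure $\mu$ is \emph{$H$-homogeneous at scale $\rho>0$} if every closed ball of radius $\rho$ has measure between $1/H$ and $H$. The covering and volume entropies are
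$$\hC(X)=\limsup_{T\to+\infty}\frac{\log\Cov(\B(x,T),r_0)}{T},\qquad
\hm(X)=\limsup_{T\to+\infty}\frac{\log\mu(\B(x,T))}{T}.$$
By the triangle inequality, neither depends on $x$.

\subsection{Minkowski dimension of the boundary}

Suppose that $X$ is $\delta$-hyperbolic. The \emph{visual ball} $B(z,e^{-T})$ is the set of $z'\in\partial X$ whose Gromov product with $z$ satisfies $(z,z')_x>T$. If $\Cov(C,e^{-T})$ is the least number of such balls that cover $C\subseteq\partial X$, the visual Minkowski dimension of $C$ is
$$\MD(C)=\limsup_{T\to+\infty}\frac1T\log\Cov(C,e^{-T}).$$
It does not depend on $x$, since moving $x$ changes Gromov products by a bounded amount.

\subsection{Equality of the entropies}

The first statement is \cite[Theorems 1 and 2]{Cav22}. Throughout, we use the numbering of the arXiv version of that paper.

\begin{theorem}\label{thm-equal}
Let $(X,\sigma)$ be a \textup{GCB}-space, $P_0$-packed at scale $r_0$, and let $\mu$ be any homogeneous measure on $X$. Then
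$$\hL(\Geod(X))=\hC(X)=\hm(X).$$
For all $f\in\mathcal F$, $x\in X$ and $r>0$ this number equals
$$\limsup_{T\to+\infty}\frac1T\log\Cov_{d_f^T}(\Geod(x),r).$$
If $X$ is $\delta$-hyperbolic, it also equals $\MD(\partial X)$.
\end{theorem}

According to \cite[Theorem 3]{Cav22}, the differences between the functions defining these invariants tend to $0$ at a speed controlled by the structural constants alone. We obtain this with an explicit speed.

\begin{theorem}\label{thm-uniform}
Let $(X,\sigma)$ be a \textup{GCB}-space, $P_0$-packed at scale $r_0$. Let $x\in X$ and $N(T)=\Cov(\B(x,T),r_0)$. Let $u(T)$ be one of the following:
\begin{itemize}
\item[(a)] $\Cov_{d_f^T}(\Geod(x),r)$, where $f\in\mathcal F$ and $r>0$;
\item[(b)] $\mu(\B(x,T))$, where $\mu$ is $H$-homogeneous at scale $\rho$ and $T\ge\rho$;
\item[(c)] $\Cov(\partial X,e^{-T})$, where $X$ is $\delta$-hyperbolic.
\end{itemize}
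There is $c\ge1$, depending only on $P_0,r_0$ and, respectively, on $(f,r)$, on $(H,\rho)$ or on $\delta$, such that
\begin{equation}\label{eq-main}
\frac{N(T)}{c\,(1+T)}\le u(T)\le c\,N(T).
\end{equation}
In particular $\big|\frac1T\log u(T)-\frac1T\log N(T)\big|\le\frac1T\log\big(c(1+T)\big)$.
\end{theorem}

The factor $1+T$ is needed in (a) and (c): for $X=\R$ we have $u(T)\le2$, while $N(T)\ge T/r_0$.

\subsection{Entropies of the subsets of the boundary}

Let $X$ be $\delta$-hyperbolic and let $C\subseteq\partial X$ have at least two points. Let $Q=\textup{QC-Hull}(C)$ be the union of all geodesic lines with both endpoints in $C$, and let $\B(Q,\tau)$ be its closed $\tau$-neighbourhood. Define $\hC(C)$ as the upper growth rate of $\Cov(Q\cap\B(x,T),r_0)$, and $\hm(C)$ as the supremum over $\tau$ of the upper growth rates of $\mu(\B(Q,\tau)\cap\B(x,T))$. We write $\Geod(C)$ and $\Geod(Y,C)$ for the lines of $\Geod(X)$ and of $\Geod(Y)$ with both endpoints in $C$. The number $\hL(\Geod(C))$ is defined as before, using geometric metrics on $\Geod(C)$.

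The same argument gives the relative results \cite[Theorems 4 and 5]{Cav22}.

\begin{theorem}\label{thm-relative}
Let $(X,\sigma)$ be a $\delta$-hyperbolic \textup{GCB}-space, $P_0$-packed at scale $r_0$. Let $C,Q$ be as above, let $x\in Q$, and let $\mu$ be $H$-homogeneous at scale $\rho$.
\begin{itemize}
\item[(i)] The estimate \eqref{eq-main} holds for $N(T)=\Cov(Q\cap\B(x,T),r_0)$ when $u(T)$ is any of
\begin{gather*}
\Cov_{d_f^T}(\Geod(\B(x,22\delta),C),r),\qquad \Cov(C,e^{-T}),\\
\mu(\B(Q,\tau)\cap\B(x,T))\quad\text{with }\tau,T\ge\rho.
\end{gather*}
The constant depends only on $P_0,r_0,\delta$, together with $(f,r)$ in the first case and $(H,\rho,\tau)$ in the last. Hence $\hC(C)=\MD(C)=\hm(C)$.
\item[(ii)] $\hL(\Geod(C))=\sup_{C'}\hC(C')\le\hC(C)$, where $C'$ runs over the subsets of $C$ that are closed in $\partial X$ and have at least two points. Equality holds if $C$ is closed.
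\end{itemize}
\end{theorem}

\subsection{Comparison with earlier proofs}

The proof in \cite{Cav22} first shows that a Bowen ball is covered by subexponentially many smaller ones. For this it joins two nets by auxiliary geodesics, over a time interval lengthened by $\varepsilon T$. It then removes the dependence on the scale, removes the dependence on the compact set by a dilation of time, and compares the result with spheres and spheres with balls. Three of these steps need their own integral estimate. The boundary is treated separately, and for its subsets the comparisons are redone using the stability of quasigeodesics.

Here all these reductions are replaced by Lemma \ref{key}. Given \emph{any} family $K$ of lines starting in a bounded set, we sort its lines according to their positions at the two times $-L$ and $T+L$, with $L$ fixed. Up to a factor of order $T$, the number of classes needed is the covering number of the region swept by $K$. The lemma constructs no new geodesic, so it treats all scales, all compact sets and all subsets of the boundary at once. Bowen balls and visual balls are then two descriptions of the same classes. Theorems \ref{thm-equal} and \ref{thm-uniform} are proved in Sections \ref{sec-gcb}--\ref{sec-hyp} from the definitions and the Arzel\`a--Ascoli theorem.

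Controlling an orbit segment by its two ends is Manning's idea \cite{Man79}. Ricks \cite{Ric21} carries it out with a fixed time margin for cocompact CAT$(0)$ spaces, joining net points by geodesics. It also appears in \cite[Lemma 4.4]{Cav22} and, for non-compact manifolds, in \cite{LL26}. The Minkowski dimension is compared with the time-$T$ positions of a family of lines in \cite{Cav24}. The propagation of the packing condition (Proposition \ref{prop-packing}) is due to Cavallucci and Sambusetti \cite{CS21}, and we include a short form of their argument. The estimates on volumes and Gromov products are standard. Our contribution is the reduction of the whole theorem to one count, and the resulting bound \eqref{eq-main}.

\section{GCB-spaces and their lines}\label{sec-gcb}

A \emph{bicombing} assigns to all $y,z\in X$ a constant speed geodesic $\sigma(y,z,\cdot)\colon[0,1]\to X$ from $y$ to $z$. It is \emph{convex} if $\lambda\mapsto d(\sigma(y,z,\lambda),\sigma(y',z',\lambda))$ is always convex. It is \emph{consistent} and \emph{reversible} if the chosen geodesics are stable under restriction and under reversal. A \emph{$\sigma$-line} is an isometric embedding $\gamma\colon\R\to X$ such that
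$$\sigma(\gamma(a),\gamma(b),\lambda)=\gamma((1-\lambda)a+\lambda b)\qquad(a,b\in\R,\ \lambda\in[0,1]).$$
The bicombing is \emph{geodesically complete} if each chosen geodesic lies on a $\sigma$-line.

From now on $(X,\sigma)$ is a GCB-space, $P_0$-packed at scale $r_0$. For any two $\sigma$-lines,
\begin{equation}\label{eq-g}
g(t)=d(\gamma(t),\gamma'(t))\quad\text{is convex and $2$-Lipschitz.}
\end{equation}

We write $u\lesssim v$ if $u\le cv$ for a constant $c$ that depends only on $P_0,r_0$ and on the parameters listed in the statement. In particular $c$ never depends on $T$, on the basepoint or on the sets involved. We write $u\simeq v$ if $u\lesssim v\lesssim u$.

The balls of a cover may have arbitrary centres. Requiring the centres to lie in the covered set changes nothing. For metric balls it costs a factor $2$ in the radius, and our estimates hold at every radius. The covers by visual balls that we construct already have this property.

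\begin{prop}\label{prop-packing}
Let $a\ge0$, $r>0$ and $s=\min\{r_0,r/2\}$. Then $\Cov(\B(y,a),r)\le P_0^{\lceil a/s\rceil}$ for every $y\in X$.
\end{prop}

\begin{proof}
A maximal $2r_0$-separated subset shows that $P_0$ balls of radius $2r_0$ cover $\B(y,3r_0)$. Let $\lambda=s/r_0$. The map $p\mapsto\sigma(y,p,\lambda)$ is $\lambda$-Lipschitz by convexity, and it sends $\B(y,3r_0)$ onto $\B(y,3s)$ by geodesic completeness. So every ball of radius $3s$ is covered by $P_0$ balls of radius $2s$.

If $n$ balls of radius $2s$ cover $\B(y,ks)$, then the concentric balls of radius $3s$ cover $\B(y,(k+1)s)$, because $X$ is geodesic. Hence $P_0n$ balls of radius $2s$ cover it. Induction from $k=0$ gives the claim.
\end{proof}

Being complete, $X$ is therefore proper. Convexity makes $\sigma$ continuous, so a limit of $\sigma$-lines is a $\sigma$-line. By Arzel\`a--Ascoli, \emph{each set $\Geod(\B(x,R))$ is compact}.

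\begin{lemma}\label{lem-geometric}
For $f\in\mathcal F$ the metric $d_f$ is geometric, and $d(\gamma(0),\gamma'(0))\le d_f(\gamma,\gamma')$.
\end{lemma}

\begin{proof}
The bound $g(s)\le g(0)+2|s|$ shows that $d_f$ is finite. By dominated convergence, it also shows that locally uniform convergence implies $d_f$-convergence. The converse holds because, by convexity,
$$g(t)\le\frac12\int_{t-1}^{t+1}g\le\frac{d_f(\gamma,\gamma')}{2\min_{[t-1,t+1]}f}.$$
Finally, integrate $2g(0)\le g(s)+g(-s)$ against the even function $f$.
\end{proof}

\section{Covering and volume entropy}

\subsection{Covering entropy}

Changing the scale, or thickening a set by a bounded amount, affects covering numbers only by a bounded factor. Put $\B(Y,a)=\{y\in X: d(y,Y)\le a\}$.

\begin{prop}\label{prop-stable}
If $Y$ is bounded and $Y'\subseteq\B(Y,a)$, then $\Cov(Y',r')\lesssim\Cov(Y,r)$, with a constant depending on $a,r,r'$.
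\end{prop}

\begin{proof}
Enlarge the balls of a cover of $Y$ to radius $r+a$, and apply Proposition \ref{prop-packing} to each of them.
\end{proof}

\subsection{Volume entropy of homogeneous measures}

\begin{prop}\label{prop-volume}
Let $\mu$ be $H$-homogeneous at scale $\rho$. If $Y$ is bounded and $Z$ is a Borel set with $\B(Y,\rho)\subseteq Z\subseteq\B(Y,a)$, then
$$\mu(Z)\simeq\Cov(Y,r_0)\simeq\Cov(Z,r_0),$$
with constants depending on $H,\rho,a$.
\end{prop}

\begin{proof}
Let $S$ be a maximal $2\rho$-separated subset of $Y$. The closed balls of radius $\rho$ centred on $S$ are disjoint and lie in $Z$, while those of radius $2\rho$ cover $Y$. So
$$H^{-1}\Cov(Y,2\rho)\le H^{-1}\#S\le\mu(Z)\le H\,\Cov(Z,\rho).$$
By Proposition \ref{prop-stable}, all the covering numbers involved are comparable.
\end{proof}

Taking $Y=\B(x,T-\rho)$, $Z=\B(x,T)$ and $a=\rho$ proves Theorem \ref{thm-uniform}(b). In particular $\hm(X)=\hC(X)$.

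\section{Lipschitz-topological entropy}

The goal of this section is the following equality.

\begin{theo}\label{theo-lip}
$\hL(\Geod(X))=\hC(X)$.
\end{theo}

\subsection{Counting lines}

Let $K$ be a non-empty subset of $\Geod(\B(x,R))$. The region it sweeps up to time $T\ge0$, and the covering number of that region, are
$$K_T=\{\gamma(t):\gamma\in K,\ 0\le t\le T\},\qquad N_K(T)=\Cov(K_T,r_0).$$
Call a set of lines \emph{$\varepsilon$-thin on an interval $I$} if $d(\gamma(t),\gamma'(t))\le\varepsilon$ for any two of its lines and every $t\in I$.

\begin{lemma}[Counting Lemma]\label{key}
Let $K$ be as above, and let $\varepsilon>0$ and $L,D\ge0$.
\begin{itemize}
\item[(i)] $K$ is a union of $n\lesssim N_K(T)$ sets that are $\varepsilon$-thin on $[-L,T+L]$. The constant depends on $R,L,\varepsilon$.
\item[(ii)] If $K$ is a union of $n$ sets that are $D$-thin on $[0,T]$, then $N_K(T)\lesssim(1+T)\,n$. The constant depends on $D$.
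\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\gamma\in K$ we have $\gamma(-L)\in\B(x,R+L)$ and $\gamma(T+L)\in\B(K_T,L)$. Cover these two sets by balls of radius $\varepsilon/2$. By Propositions \ref{prop-packing} and \ref{prop-stable}, we need $\lesssim1$ balls for the first and $\lesssim N_K(T)$ for the second. Label each $\gamma$ by a ball of the first cover containing $\gamma(-L)$ and a ball of the second containing $\gamma(T+L)$. Two lines with the same label satisfy $g\le\varepsilon$ at both ends of $[-L,T+L]$, hence on all of it by \eqref{eq-g}.

(ii) Pick a line $\gamma_i$ in each non-empty set. The points $\gamma_i(k)$, $k=0,\dots,\lfloor T\rfloor$, number at most $(1+T)n$, and every point of $K_T$ is within $D+1$ of one of them. Apply Proposition \ref{prop-stable}.
\end{proof}

\begin{prop}\label{prop-bowen}
Let $K$ be as above and let $r>0$.
\begin{itemize}
\item[(i)] For $f\in\mathcal F$ we have $\Cov_{d_f^T}(K,r)\lesssim N_K(T)$. The constant depends on $R,f,r$.
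\item[(ii)] Let $\dd$ be a metric on a flow-invariant set containing $K$, for which $\gamma\mapsto\gamma(0)$ is $M$-Lipschitz. Then $N_K(T)\lesssim(1+T)\,\Cov_{\dd^T}(K,r)$. The constant depends on $M,r$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Choose $L$ with $\int_{|s|>L}2|s|f(s)\,ds\le r/2$. Suppose that $g\le r/2$ on $[-L,T+L]$, and let $t\in[0,T]$. Then $g(t+s)\le r/2$ for $|s|\le L$, and $g(t+s)\le r/2+2|s|$ for every $s$. Therefore
$$d_f(\Phi_t\gamma,\Phi_t\gamma')=\int_\R g(t+s)f(s)\,ds\le r.$$
So a set that is $\frac r2$-thin on $[-L,T+L]$ lies in a $d_f^T$-ball of radius $r$, and Lemma \ref{key}(i) applies.

(ii) A $\dd^T$-ball of radius $r$ is $2Mr$-thin on $[0,T]$, so Lemma \ref{key}(ii) applies.
\end{proof}

\subsection{Proof of Theorem \ref{theo-lip}}

\begin{proof}
The set $K=\Geod(x)$ is compact, and $K_T=\B(x,T)$ by geodesic completeness. Proposition \ref{prop-bowen}(ii), applied to every geometric metric, gives $\hL(\Geod(X))\ge\hC(X)$.

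Conversely, any compact set $K$ lies in some $\Geod(\B(x,R))$, and then $K_T\subseteq\B(x,T+R)$. Proposition \ref{prop-bowen}(i), applied to the geometric metric $d_f$, gives the opposite inequality.
\end{proof}

By Lemma \ref{lem-geometric}, Proposition \ref{prop-bowen} with $K=\Geod(x)$, $R=0$ and $\dd=d_f$ is exactly Theorem \ref{thm-uniform}(a).

\section{Gromov-hyperbolic spaces}\label{sec-hyp}

Put $(y,z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$. From now on $X$ is also \emph{$\delta$-hyperbolic}, that is, for all $x,y,z,w\in X$,
\begin{equation}\label{eq-four}
(y,z)_x\ge\min\{(y,w)_x,(w,z)_x\}-\delta.
\end{equation}
A point of $\partial X$ is a class of sequences with $(z_n,z_m)_x\to+\infty$, where two sequences are equivalent if $(z_n,z'_m)_x\to+\infty$. For $z,z'\in\partial X$, the product $(z,z')_x$ is the supremum of $\liminf_{n,m}(z_n,z'_m)_x$ over all sequences representing $z$ and $z'$. The endpoints $\gamma^\pm$ of a line are represented by $(\gamma(\pm n))$. We set $K^+=\{\gamma^+:\gamma\in K\}$.

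Let $\gamma,\gamma'\in\Geod(\B(x,R))$ and $s,s'\ge t\ge0$. We have $d(x,\gamma(s))\ge s-R$, $d(x,\gamma'(s'))\ge s'-R$ and $d(\gamma(s),\gamma'(s'))\le s+s'-2t+g(t)$. Hence
\begin{equation}\label{eq-product}
(\gamma(s),\gamma'(s'))_x\ge t-R-\tfrac12\,d(\gamma(t),\gamma'(t)).
\end{equation}
In particular $(\gamma(t),\gamma(n))_x\ge t-R$ for $n\ge t$. So, if $(z_n)$ represents $\gamma^+$, then \eqref{eq-four} with $w=\gamma(n)$ gives
\begin{equation}\label{eq-ray}
(\gamma(t),z_n)_x\ge t-R-\delta\quad\text{for all large }n.
\end{equation}

\begin{lemma}\label{lem-hyp}
Let $\gamma,\gamma',\gamma_n\in\Geod(\B(x,R))$ and $t\ge0$.
\begin{itemize}
\item[(i)] $(\gamma^+,\gamma'^+)_x\ge t-R-\frac12d(\gamma(t),\gamma'(t))$.
\item[(ii)] If $t\le(\gamma^+,\gamma'^+)_x$, then $d(\gamma(t),\gamma'(t))\le4R+6\delta$.
\item[(iii)] If $\gamma_n\to\gamma$ and $t_n\to+\infty$, then $(\gamma_n(t_n))$ represents $\gamma^+$. Consequently $\Geod(x)^+=\partial X$.
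\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $s,s'\to+\infty$ in \eqref{eq-product}.

(ii) Let $(z_n)$ and $(z_n')$ represent $\gamma^+$ and $\gamma'^+$. By \eqref{eq-ray} and two applications of \eqref{eq-four}, for large $n$,
$$(\gamma(t),\gamma'(t))_x\ge\min\{t-R-\delta,\,(z_n,z'_n)_x\}-2\delta.$$
Taking the lower limit, and then the supremum over the sequences, gives $(\gamma(t),\gamma'(t))_x\ge t-R-3\delta$. Both points lie in $\B(x,t+R)$, so their distance is at most $4R+6\delta$.

(iii) By \eqref{eq-product}, $\liminf_{n,m}(\gamma_n(t_n),\gamma(m))_x\ge t-R$ for every $t$, which is the first claim. Given a sequence $(z_n)$ representing $z\in\partial X$, choose $\gamma_n\in\Geod(x)$ with $\gamma_n(d(x,z_n))=z_n$. The limit of a convergent subsequence is a line of $\Geod(x)$ ending at $z$.
\end{proof}

\subsection{Minkowski dimension}

\begin{prop}\label{prop-visual}
For every non-empty $K\subseteq\Geod(\B(x,R))$,
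$$\frac{N_K(T)}{1+T}\lesssim\Cov(K^+,e^{-T})\lesssim N_K(T),$$
with constants depending on $R,\delta$.
\end{prop}

\begin{proof}
If $d(\gamma(t),\gamma'(t))\le1$ at $t=T+R+1$, then $(\gamma^+,\gamma'^+)_x>T$ by Lemma \ref{lem-hyp}(i). So Lemma \ref{key}(i), with $\varepsilon=1$ and $L=R+1$, gives the upper bound.

Given $z\in\partial X$, choose $\gamma'\in\Geod(x)$ with $\gamma'^+=z$. By Lemma \ref{lem-hyp}(ii), every line of $K$ ending in $B(z,e^{-T})$ stays within $4R+6\delta$ of $\gamma'$ on $[0,T]$. These lines thus form a set that is $(8R+12\delta)$-thin on $[0,T]$, and Lemma \ref{key}(ii) gives the lower bound.
\end{proof}

For $K=\Geod(x)$ we have $K_T=\B(x,T)$ and $K^+=\partial X$, so we obtain Theorem \ref{thm-uniform}(c). This completes the proof of Theorem \ref{thm-uniform}. Together with Theorem \ref{theo-lip}, it implies Theorem \ref{thm-equal}.

\section{Entropies of subsets of the boundary}

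Propositions \ref{prop-bowen} and \ref{prop-visual} hold for arbitrary families of lines. To prove Theorem \ref{thm-relative} it remains to identify the endpoints and the swept region of one such family. We use two standard facts about proper, geodesic, hyperbolic spaces \cite[III.H.3]{BH99}. Any two distinct boundary points are joined by a line. The boundary is a Hausdorff space, in which the visual balls centred at $z$ form a basis of neighbourhoods of $z$.

\subsection{The quasiconvex hull}

Let $C,Q$ and $x\in Q$ be as in Theorem \ref{thm-relative}. Put
$$R=22\delta,\qquad G=\Geod(\B(x,R),C),\qquad Q_T=Q\cap\B(x,T).$$

\begin{lemma}\label{lem-hull}
We have $G^+=C$, and the Hausdorff distance between $G_T$ and $Q_T$ is at most $70\delta$ for every $T\ge0$.
\end{lemma}

\begin{proof}
First, every geodesic segment from $p$ to $q$ meets $\B(x,(p,q)_x+2\delta)$. Indeed, by continuity it contains a point $m$ with $(p,m)_x=(m,q)_x$. The sum of these two products is $d(x,m)+(p,q)_x$, and by \eqref{eq-four} it is at most $2(p,q)_x+2\delta$.

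Let $(z_n)$ represent $z\in C$, and let $\eta$ be a line with endpoints in $C$ and $\eta(0)=x$. Since $(\eta(-n),\eta(n))_x=0$, by \eqref{eq-four} we may orient $\eta$ so that $(\eta(-n),z_n)_x\le\delta$ for infinitely many $n$. For these $n$, extend the $\sigma$-geodesic from $\eta(-n)$ to $z_n$ to a $\sigma$-line, and put its origin at a point of the segment lying in $\B(x,3\delta)$. A subsequence of these lines converges. By Lemma \ref{lem-hyp}(iii), applied in both directions, the limit joins $\eta^-$ to $z$. It belongs to $G$, so $G^+=C$.

Let $\gamma\in G$ and $t\in[0,T]$. If $t\ge R$ then $\gamma(t-R)\in Q_T$, and otherwise $d(\gamma(t),x)\le2R$. So $G_T\subseteq\B(Q_T,44\delta)$.

Conversely, let $y\in Q_T$ and $t=d(x,y)$, and now let $\eta$ be a line with endpoints in $C$ and $\eta(0)=y$. As before, we may orient $\eta$ so that $(x,\eta(n))_y\le\delta$ for infinitely many $n$. For these $n$ we have $(y,\eta(n))_x=t-(x,\eta(n))_y\ge t-\delta$. Choose $\gamma\in G$ with $\gamma^+=\eta^+$. By \eqref{eq-ray} and \eqref{eq-four}, $(y,\gamma(t))_x\ge t-R-2\delta$. Therefore
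$$d(y,\gamma(t))\le t+(t+R)-2(t-R-2\delta)=70\delta.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm-relative}}

\begin{proof}
(i) By Lemma \ref{lem-hull} and Proposition \ref{prop-stable}, $N_G(T)\simeq\Cov(Q_T,r_0)$. The first two cases are then Propositions \ref{prop-bowen} and \ref{prop-visual} for $K=G$.

For the third, comparison with $G_T$ and $G_{T'}$ shows that the Hausdorff distance between $Q_T$ and $Q_{T'}$ is at most $|T-T'|+140\delta$. The set $Z=\B(Q,\tau)\cap\B(x,T)$ contains $\B(Q_{T-\rho},\rho)$. It is contained in $\B(Q_{T+\tau+1},\tau+1)$, hence in $\B(Q_{T-\rho},a)$ with $a=2\tau+2+\rho+140\delta$. Propositions \ref{prop-volume} and \ref{prop-stable} give
$$\mu(Z)\simeq\Cov(Q_{T-\rho},r_0)\simeq\Cov(Q_T,r_0).$$
Since $\mu(Z)$ is non-decreasing in $\tau$, we get $\hm(C)=\hC(C)$.

(ii) Let $K\subseteq\Geod(C)$ be compact and non-empty. By Propositions \ref{prop-bowen} and \ref{prop-visual}, the upper growth rate of $\Cov_{\dd^T}(K,r)$ is at least $\MD(K^+)$ for every geometric metric $\dd$, with equality for $\dd=d_f$. Hence
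$$\hL(\Geod(C))=\sup_K\MD(K^+).$$
The maps $\gamma\mapsto\gamma^\pm$ are continuous by Lemma \ref{lem-hyp}(i). So each $K^+$ is closed, and it lies in a closed set $C'\subseteq C$ with at least two points. Conversely, for such a set $C'$ take a basepoint in its hull. The corresponding family $G'$ is a closed subset of a compact set of lines, and $G'^+=C'$ by Lemma \ref{lem-hull}. The supremum above therefore equals $\sup_{C'}\MD(C')$. Since $\MD$ is monotone under inclusion, (i) gives the claim.
\end{proof}

\end{document}
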